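\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ol}{\overline}
\newcommand{\cpring}{(\mathbb{C}P^2)^\circ}

\begin{document}
\title{Counting $\Z$-disks in $\C P^2$ for arbitrary knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
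Conway, Dai and Miller showed that, up to isotopy rel.\ boundary, a knot with quadratic Alexander polynomial bounds $0,1,2,4$ or infinitely many locally flat disks in the punctured $\C P^2$ whose complement has fundamental group $\Z$. We remove the restriction on the polynomial. We determine exactly which knots bound finitely many such disks and, for every knot, we compute the rank of the group that parametrizes them. Every positive integer occurs as the number of disks. For quartic Alexander polynomials the possible numbers are $0,1,2,4,8,12$ and $\infty$, and the largest finite number in degree at most $d$ is $\exp(\Theta(\sqrt d\log d))$. Finally, we answer a question of Conway, Dai and Miller by showing that there are twist knots with infinitely many isotopy classes of disks, exactly two of which contain a smooth disk.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$\Z$-disk} is a locally flat, properly embedded disk in a $4$-manifold whose complement has infinite cyclic fundamental group. In $D^4$, a knot bounds at most one $\Z$-disk up to isotopy rel.\ boundary~\cite{CP}. In $\cpring:=\C P^2\setminus\mathring B^4$ it can bound many. Write $d_K$ for the number of rel.\ boundary isotopy classes of $\Z$-disks in $\cpring$ with boundary $K$, and call $K$ \emph{$\Z$-slice in $\cpring$} if $d_K\neq0$. Conway, Dai and Miller~\cite{CDM} classified these disks and computed $d_K$ when the Alexander polynomial $\Delta_K$ has degree at most two. In that range $d_K\in\{0,1,2,4,\infty\}$.

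This article treats arbitrary Alexander polynomials. We decide when $d_K$ is finite (Theorem~\ref{thm:Finite}), find the values that it takes (Theorems~\ref{thm:Values} and~\ref{thm:Quartic}) and determine how fast its finite values grow with the degree (Theorem~\ref{thm:Growth}).

\subsection{Knots that bound finitely many $\Z$-disks}

By an \emph{Alexander polynomial} we mean an element $\Delta$ of $\Lambda:=\Z[t^{\pm1}]$ with $\Delta(1)=\pm1$ and $\ol\Delta\doteq\Delta$. Here the bar is the involution $t\mapsto t^{-1}$, and $\doteq$ denotes equality up to a factor $\pm t^j$. We write $\Phi_m$ for the $m$-th cyclotomic polynomial.

\begin{theorem}\label{thm:Finite}
Let $K$ be $\Z$-slice in $\cpring$. Then $d_K$ is finite if and only if $\Delta_K\doteq\Psi f$, where $\Psi$ is a possibly empty product of distinct cyclotomic polynomials that do not divide $f$, and $f$ is one of the following:
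\begin{itemize}
\item[(a)] $1$ or $\Phi_6^2$;
\item[(b)] a monic irreducible Alexander polynomial that has, up to complex conjugation, exactly one root outside the closed unit disk;
\item[(c)] an irreducible Alexander polynomial whose complex roots lie on the unit circle, whose leading coefficient is a power of a prime $p$, and exactly one of whose irreducible factors over $\Q_p$ has roots of $p$-adic absolute value greater than $1$;
\item[(d)] one of the $24$ products $g\ol g$ given by Lemma~\ref{lem:Sporadic}, all of which have degree at most $8$.
\end{itemize}
\end{theorem}

For instance, $d_K$ is zero or infinite as soon as two distinct primes divide the leading coefficient of $\Delta_K$, or more than eight roots of $\Delta_K$ lie off the unit circle.

\subsection{The finite values of $d_K$}

The short list of values found in~\cite{CDM} is a feature of low degree.

\begin{theorem}\label{thm:Values}
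Every positive integer equals $d_K$ for some knot $K$ of unknotting number one. Among knots with irreducible Alexander polynomial, the finite nonzero values of $d_K$ are exactly $1$ and the positive even integers.
\end{theorem}

In degree four the list is still short, and it has two new entries.

\begin{theorem}\label{thm:Quartic}
If $\deg\Delta_K\leq4$, for example if $K$ has genus at most two, then
$$d_K\in\{0,1,2,4,8,12,\infty\},$$
and all of these values occur. If moreover $K$ is $\Z$-slice in $\cpring$, then
\begin{align*}
d_K=8\ &\Longleftrightarrow\ \Delta_K\doteq16t^4-8t^3-15t^2-8t+16,\\
d_K=12\ &\Longleftrightarrow\ \Delta_K\doteq(t^2-t+1)(2t^2-3t+2).
\end{align*}
\end{theorem}

There is a finite list in every degree, even though Theorem~\ref{thm:Finite} allows infinitely many polynomials of bounded degree. Let $\beta(d)$ be the supremum of the finite values of $d_K$ over all knots with $\deg\Delta_K\leq d$.

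\begin{theorem}\label{thm:Growth}
There are constants $c_1,c_2>0$ such that for all $d\geq2$,
$$c_1\sqrt d\,\log d\ \leq\ \log\beta(d)\ \leq\ c_2\sqrt d\,\log d.$$
\end{theorem}

\subsection{The underlying number theory}

For $g\in\Lambda$ set $R(g):=\Lambda/(g)$. For an Alexander polynomial $\Delta$, consider the group of \emph{unitary units} and its quotient
$$U(\Delta):=\{u\in R(\Delta)\mid u\ol u=1\},\qquad G(\Delta):=U(\Delta)/\langle t\rangle.$$
The classification in~\cite{CDM} gives $d_K=|G(\Delta_K)|$ whenever $d_K\neq0$.

Let $g$ be an irreducible factor of $\Delta$ and let $E_g:=R(g)\otimes\Q$ be its number field. A \emph{pole} of $g$ is a place $v$ of $E_g$ with $|t|_v>1$. Thus poles correspond to the irreducible factors of $g$, over $\R$ or over some $\Q_p$, whose roots have absolute value greater than $1$. Let $\nu(g)$ be the number of poles. Let $S_g$ be the set of places of $E_g$ that are archimedean or satisfy $|t|_v\neq1$. With $\Delta_\red$ the product of the distinct irreducible factors of $\Delta$, define
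$$\rho(\Delta):=\frac{\deg\Delta-\deg\Delta_\red}{2}+\sum_{g\doteq\ol g}\nu(g)+\sum_{\{g,\ol g\}}\bigl(|S_g|-1\bigr).$$
The first sum runs over the symmetric irreducible factors of $\Delta_\red$, and the second over the conjugate pairs of nonsymmetric ones.

\begin{theorem}\label{thm:Rank}
Let $\Delta$ be any Alexander polynomial.
\begin{enumerate}
\item The group $U(\Delta)$ has rank $\rho(\Delta)$, and $G(\Delta)$ has rank $\max\{\rho(\Delta)-1,0\}$.
\item The group $G(\Delta)$ is finite if and only if $\rho(\Delta)\leq1$.
\item If $\rho(\Delta)=1$, then $U(\Delta)=\mu\times\langle\eta\rangle$ with $\mu$ finite, and $t=\zeta\eta^k$ for some $\zeta\in\mu$ and $k\geq1$. In this case $|G(\Delta)|=k|\mu|$.
\end{enumerate}
\end{theorem}

In degree two, this is the rank formula of~\cite[Theorem 1.7]{CDM}. When $\rho(\Delta)=0$, the group $U(\Delta)$ is described in Proposition~\ref{prop:Cyclotomic}. When $\rho(\Delta)=1$, we bound $k$ and $|\mu|$ in terms of the degree, but we do not have a closed formula for them.

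\subsection{The smooth category}

Let $K_n$ be the twist knot with a positive clasp and $n$ full twists, as in~\cite[Figure 2]{CDM}. Its Alexander polynomial is $\Delta_n:=nt-(2n+1)+nt^{-1}$.

\begin{theorem}\label{thm:Smooth}
For $n\geq3$, exactly two of the infinitely many rel.\ boundary isotopy classes of $\Z$-disks in $\cpring$ with boundary $K_n$ contain a smooth disk.
\end{theorem}

This answers~\cite[Question 1.10]{CDM}, which asks for a genus one knot for which some but not all classes are represented smoothly.

\subsection{Further context and related work}

The classification in~\cite{CDM} builds on the theory of $\Z$-surfaces developed in~\cite{CPP} and the references therein. To our knowledge, $d_K$ had been determined only in degree at most two. Conway and A.~N.~Miller~\cite[Theorem 1.3]{CM} showed that $G(\Delta_K)$ also parametrizes the immersed $\Z$-disks in $D^4$ with one double point of a given sign, so our computations count those disks too. Borodzik and Politarczyk~\cite{BP} recently studied the cokernel of the norm $u\mapsto u\ol u$ on $R(\Delta)^\times$, which governs the existence of disks. We are concerned with its kernel.

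Several of our tools have classical sources. For squarefree $\Delta$, the rank computation is an instance of the unit theorem for tori~\cite{Shyr}, and case (b) of Theorem~\ref{thm:Finite} reflects Salem's theorem that the Salem numbers in the field of a Salem number are powers of a single one; see~\cite{Smyth}. Apart from its first three entries, the list in Lemma~\ref{lem:Sporadic} comes from Nagell's classification of exceptional units in fields of unit rank one~\cite{Nagell}; we include a short derivation. For products of cyclotomic polynomials, Hertling~\cite{Hertling} determined when $U(\Delta)=\pm\langle t\rangle$, and graphs like the one in Section~\ref{sub:Cyclotomic} appear in his work and in~\cite{LS}. Lemma~\ref{lem:Baker} follows the method of Schinzel and Stewart for primitive divisors~\cite{Stewart}. The idea of applying Donaldson's theorem to finite cyclic covers is due to Friedl, Hambleton, Melvin and Teichner~\cite{FHMT}, and Lemma~\ref{lem:Donaldson} is a case of a result of Kawauchi~\cite{Kawauchi}.

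\subsection*{Organization}
Section~\ref{sec:Background} gathers the background. Theorems~\ref{thm:Rank} and~\ref{thm:Finite} are proved in Section~\ref{sec:Rank}. Sections~\ref{sec:Values}, \ref{sec:Quartic}, \ref{sec:Growth} and~\ref{sec:Smooth} prove Theorems~\ref{thm:Values}, \ref{thm:Quartic}, \ref{thm:Growth} and~\ref{thm:Smooth} respectively.

\subsection*{Conventions}
Isotopies are topological. The degree of a Laurent polynomial is its breadth, and the rank of an abelian group $A$ is $\dim_\Q A\otimes\Q$. Throughout, $x:=t+t^{-1}$.

\section{Background material}\label{sec:Background}

We first state the results on $\Z$-disks that we rely on, and then record some properties of the rings $R(\Delta)$.

\subsection{The classification of $\Z$-disks}

Write $N_D$ for the exterior of a $\Z$-disk $D\subset\cpring$ with boundary $K$. Its boundary is the $0$-surgery $M_K$. Duality identifies $H_2(N_D,M_K;\Lambda)$ with $H_2(N_D;\Lambda)^*$, and $\partial$ denotes the connecting map to $H_1(M_K;\Lambda)$.

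\begin{theorem}[{\cite[Theorems 1.1, 1.2 and 1.7, Propositions 3.2 and 5.2]{CDM}}]\label{thm:CDM}
\leavevmode
\begin{enumerate}
\item A knot $K$ is $\Z$-slice in $\cpring$ if and only if changing one positive crossing turns it into an Alexander polynomial one knot. In that case $d_K=|G(\Delta_K)|$.
\item The group $G(\Delta_n)$ has order $1$ for $n=-1,0$ and order $2$ for $n=1,2$. For $n=-p^m$ with $p$ prime and $m\geq1$, it has order $2$ if $m$ is odd and order $4$ if $m$ is even. Otherwise it is infinite.
\item The module $H_2(N_D;\Lambda)$ is free of rank one, and its intersection form is given by the symmetric representative of $\Delta_K$ with value $1$ at $t=1$. If $e$ is a generator that maps to a fixed generator of $H_2(\cpring)$, then $\partial e^*$, taken up to powers of $t$, is a complete invariant of $D$ up to isotopy rel.\ boundary.
\end{enumerate}
\end{theorem}

Kondo~\cite{Kondo} and Sakai~\cite{Sakai} proved that every Alexander polynomial belongs to a knot of unknotting number one. This knot or its mirror is $\Z$-slice in $\cpring$. Hence Theorems~\ref{thm:Finite}--\ref{thm:Growth} reduce to statements about the groups $G(\Delta)$.

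\subsection{The ring $R(\Delta)$}

Every Alexander polynomial satisfies $\Delta\doteq P(x)$ for some $P\in\Z[x]$ with $P(2)=\pm1$. In particular $\Delta(-1)$ is odd.

\begin{lemma}\label{lem:Ring}
Set $R:=R(\Delta)$ and $R_0:=\Z[x]/(P)$.
\begin{enumerate}
\item The additive group of $R$ is torsion-free, and $R/cR$ is finite for every integer $c\neq0$.
\item The element $1-t$ is a unit of $R$, and its inverse $s$ satisfies $s+\ol s=1$.
\item We have $R=R_0\oplus R_0t$. The fixed ring of the involution is $R_0$, and $r-\ol r\in R_0\cdot(t-t^{-1})$ for every $r\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $\Delta$ is nonzero modulo every prime $p$. So $p$ is not a zero divisor in $R$ and $R/pR$ is finite, which gives (1). The equality $\Delta(1)=\pm1$ gives (2). For (3), note that $\Lambda$ is free over $\Z[x]$ with basis $1,t$. If $r=r_0+r_1t$ with $r_i\in R_0$, then $r-\ol r=r_1(t-t^{-1})=r_1(2t-x)$, which vanishes only if $r_1=0$.
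\end{proof}

We use two classical facts freely. By Kronecker's theorem, a nonzero algebraic number with absolute value at most $1$ at every place is a root of unity. By Gauss's lemma, the $p$-part of the leading coefficient of a primitive integer polynomial is $\prod\max\{1,|\tau|_p\}$, the product being taken over its roots $\tau\in\ol\Q_p$.

\section{The rank of the group of unitary units}\label{sec:Rank}

Here we prove Theorems~\ref{thm:Rank} and~\ref{thm:Finite}. We begin with squarefree polynomials, then allow repeated factors, and finally list the polynomials with $\rho\leq1$.

\subsection{Squarefree polynomials}

\begin{proposition}\label{prop:Squarefree}
If $\Delta$ is squarefree, then $U(\Delta)$ is finitely generated of rank $\rho(\Delta)$.
\end{proposition}
\begin{proof}
For an irreducible factor $g$ of $\Delta$, let $\cO_g\subset E_g$ be the ring obtained by adjoining $t^{\pm1}$ to the ring of integers. It is a finitely generated $\Lambda$-module. As an overring of a Dedekind domain, it is the intersection of the valuation rings that contain it. Thus it is the ring of $S_g$-integers.

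The ring $R=R(\Delta)$ is contained in $\cO:=\prod_g\cO_g$. Both span $\prod_gE_g$ over $\Q$, and the involution extends to $\cO$. Since $\cO$ is a finitely generated $R$-module, $c\cO\subset R$ for some integer $c\neq0$, and $\cO/c\cO$ is finite by Lemma~\ref{lem:Ring}. A unitary unit of $\cO$ that is congruent to $1$ modulo $c$ lies in $R$. So $U(\Delta)$ has finite index in the group of unitary units of $\cO$, and it suffices to study the latter.

If $g$ is not symmetric, the involution exchanges $\cO_g$ and $\cO_{\ol g}$. The unitary units of their product are the pairs $(u,\ol u^{\,-1})$ with $u\in\cO_g^\times$. By the $S$-unit theorem, they form a finitely generated group of rank $|S_g|-1$.

If $g$ is symmetric, the $S$-unit theorem identifies $\cO_g^\times\otimes\R$ with the sum-zero hyperplane of $\R^{S_g}$, compatibly with the involution. The rank of the group of unitary units is the dimension of the $(-1)$-eigenspace, which is the number of two-element orbits in $S_g$. The involution inverts $|t|_v$, so it pairs each pole with a place where $|t|_v<1$. At an archimedean place with $|t|_v=1$ it acts by complex conjugation, so it fixes that place. There are therefore $\nu(g)$ two-element orbits.
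\end{proof}

\subsection{Repeated factors}

\begin{proposition}\label{prop:Repeated}
The map $U(\Delta)\to U(\Delta_\red)$ is surjective. Its kernel is torsion-free of rank $(\deg\Delta-\deg\Delta_\red)/2$, and is finitely generated if $\Delta$ is monic.
\end{proposition}
\begin{proof}
Let $\fn\subset R(\Delta)$ be the nilpotent ideal generated by $\Delta_\red$. Suppose that $u\ol u=1+w$ with $w\in\fn^j$ and $j\geq1$. Then $\ol w=w$ and, with $s$ as in Lemma~\ref{lem:Ring}, the element $u(1-sw)$ has norm
$$(1+w)(1-w+s\ol sw^2)\in1+\fn^{2j}.$$
Repeating this step yields a unitary unit congruent to $u$ modulo $\fn^j$.

The case $j=1$ proves surjectivity. Setting $U_j:=U(\Delta)\cap(1+\fn^j)$, we also obtain
$$U_j/U_{j+1}\cong\{w\in\fn^j/\fn^{j+1}\mid\ol w=-w\}.$$
Since $\Delta(\pm1)\neq0$, the element $t-t^{-1}$ is invertible in $R(\Delta)\otimes\Q$. Multiplication by it exchanges the two eigenspaces of the involution on $(\fn^j/\fn^{j+1})\otimes\Q$. Hence the rank of $U_1$ is half the rank of $\fn$, as required. If $\Delta$ is monic, then $\fn$ is a finitely generated abelian group, and so is $U_1$.

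Finally, if $(1+w)^m=1$ with $w\in\fn$ and $m\geq1$, then $w(m+w')=0$ for a nilpotent $w'$. Thus $w$ vanishes in $R(\Delta)\otimes\Q$, and $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Rank}]
The two propositions show that $U(\Delta)$ has rank $\rho(\Delta)$. By Kronecker's theorem, a noncyclotomic factor $g$ has a place with $|t|_v>1$ and a place with $|t|_v<1$. So every noncyclotomic symmetric factor, and every pair of nonsymmetric factors, contributes at least $1$ to $\rho(\Delta)$. Therefore $\rho(\Delta)=0$ if and only if $\Delta$ is a product of distinct cyclotomic polynomials, that is, if and only if $t$ has finite order in $R(\Delta)$. This proves (1).

If $\rho(\Delta)\leq1$, then $\Delta$ is squarefree or a product of cyclotomic polynomials. In both cases $U(\Delta)$ is finitely generated, and (2) and (3) follow from (1).
\end{proof}

\subsection{The polynomials with finite $G(\Delta)$}

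\begin{lemma}\label{lem:Sporadic}
Let $g$ be irreducible and nonsymmetric, with $g(1)=\pm1$. Then $|S_g|=2$ if and only if, up to units, $g$ or $\ol g$ is one of the following:
\begin{enumerate}
\item $t-2$, $t^2-2t+2$, $t^2-3t+3$ or $t^2-t-1$;
\item one of the $18$ monic cubics whose roots are obtained from those of $t(t-1)(t-m)-1$, with $-1\leq m\leq4$, by a power of the order three map $\tau\mapsto1/(1-\tau)$;
\item one of the $22$ nonsymmetric monic quartics with $g(0)=g(1)=1$ such that the triple $(g(-1),g(2),16g(\frac12))$ has positive entries and is not a permutation of $(25,1,1)$.
\end{enumerate}
These give $4+9+11=24$ products $g\ol g$.
\end{lemma}
\begin{proof}
Suppose first that $S_g$ consists of one archimedean and one finite place. Then $E_g$ is $\Q$ or imaginary quadratic. After replacing $g$ by $\ol g$ if necessary, $t\in E_g$ is an algebraic integer. Then $t-1$ is a unit, hence a root of unity. Since $t$ is neither zero nor a root of unity, it is $2$, $1\pm i$ or $1+e^{\pm\pi i/3}$. This gives the first three polynomials, and each of them has $|S_g|=2$.

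The other possibility is that $S_g$ consists of two archimedean places. This means that $g$ is monic with $g(0)=\pm1$, and is a quadratic with real roots, a cubic with one real root, or a quartic without real roots. The nonsymmetric quadratics of this kind are $t^2\pm t-1$.

The map $\tau\mapsto1/(1-\tau)$ preserves the condition that $\tau$ and $1-\tau$ are units, and cyclically permutes $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. So it suffices to find the cubics whose only real root exceeds $1$. These have $g(0)=g(1)=-1$, that is, $g=t(t-1)(t-m)-1$. If $m\leq-2$ then $g(-1)>0$, and if $m\geq5$ then $g(\frac12)>0$; in both cases there are three real roots. For the six remaining values, the discriminant is $-23$ or $-31$. These cubics do not vanish at $\pm1$, so they are irreducible and nonsymmetric.

A quartic without real roots has $g(0)=g(1)=1$. Hence $g=\Phi_6^2+t(t-1)(at+b)$ with $a,b\in\Z$, and the triple in (3) equals
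$$(9-2a+2b,\ 9+4a+2b,\ 9-2a-4b).$$
This is a bijection from the pairs $(a,b)$ to the triples of odd integers that have sum $27$ and are congruent to one another modulo $6$. Sorting by the residue, there are $15+10+6=31$ positive triples. The substitutions $g\mapsto g(1-t)$ and $g\mapsto t^4g(t^{-1})$ generate all permutations of the triple, and there are nine orbits of positive triples. They are represented by
$$t^2\bigl(1+j(x-2)+(x-2)^2\bigr)\ \ (-2\leq j\leq4),\qquad t^4-t+1,\qquad \bigl(t^2-\tfrac t2-1\bigr)^2+\tfrac34t^2.$$
Since $|x|\geq2$ for real $t$, the only one with a real root is the one with $j=-2$, whose triple is $(25,1,1)$. This leaves $28$ quartics. Six of them are symmetric, namely those with $-1\leq j\leq4$. The other $22$ are irreducible, because a proper monic factor would be a quadratic with value $1$ at $0$ and at $1$, and so would equal $\Phi_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Finite}]
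By Theorems~\ref{thm:CDM} and~\ref{thm:Rank}, we must list the Alexander polynomials with $\rho\leq1$. We have seen that $\rho=0$ corresponds to $f=1$. If $\rho=1$, then exactly one term in the definition of $\rho$ is nonzero.

If it is the first term, then all factors of $\Delta$ are cyclotomic and $\Delta/\Delta_\red$ is an Alexander polynomial of degree two. The latter must be $\Phi_6$, so $f=\Phi_6^2$. If it is a term $\nu(f)=1$, then $f$ is of type (b) when the pole is archimedean and of type (c) when it is finite. If it is a term $|S_g|-1=1$, then $f=g\ol g$ is of type (d). Conversely, all of the listed polynomials have $\rho\leq1$.
\end{proof}

\section{Realizing the finite values}\label{sec:Values}

We prove Theorem~\ref{thm:Values} in two steps. Odd values come from products of cyclotomic polynomials, and even values from irreducible polynomials with a single $2$-adic pole.

\subsection{Products of cyclotomic polynomials}\label{sub:Cyclotomic}

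Let $M$ be a finite set of positive integers, each divisible by at least two primes. Then $\Psi_M:=\prod_{m\in M}\Phi_m$ is an Alexander polynomial. We view $R(\Psi_M)$ as a subring of $\prod_{m\in M}\Z[\zeta_m]$, with $\zeta_m$ a primitive $m$-th root of unity. For a prime $p$, a \emph{$p$-chain} is a maximal subset of $M$ whose elements have the same prime-to-$p$ part.

Recall that $1-\zeta$ is a unit if the order of the root of unity $\zeta$ has two prime factors. So for $m\neq n$, the number $\Phi_m(\zeta_n)$ is a unit unless $m/n$ or $n/m$ is a prime power. If $m=np^j$ with $j\geq1$, then evaluating $(t^m-1)/(t^{m/p}-1)$ at $\zeta_n$ shows that $\Phi_m(\zeta_n)$ is $p$ times a unit.

\begin{proposition}\label{prop:Cyclotomic}
A tuple $(u_m)_{m\in M}$ lies in $U(\Psi_M)$ if and only if, for every prime $p$ and every $p$-chain $L$, there are a sign $\varepsilon$ and an integer $j$ with $u_m=\varepsilon\zeta_m^j$ for all $m\in L$.
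\end{proposition}
\begin{proof}
The polynomials $\Psi_L$ of distinct $p$-chains are comaximal over $\Z_{(p)}$, so
$$R(\Psi_M)\otimes\Z_{(p)}=\prod_LR(\Psi_L)\otimes\Z_{(p)}.$$
A tuple as in the statement lies in this ring for every $p$. It therefore lies in $R(\Psi_M)$, and it is unitary.

For the converse, we show that $U(\Psi_L)=\pm\langle t\rangle$ for a $p$-chain $L=\{m_1<\dots<m_r\}$. By Kronecker's theorem, each coordinate $u_m$ of $u\in U(\Psi_L)$ lies in $\pm\langle\zeta_m\rangle$. After multiplying by some $\pm t^j$ we have $u_{m_r}=1$. Then $\Phi_{m_r}$ divides $u-1$, so $u_{m_i}\equiv1$ modulo $p$ for $i<r$. A root of unity that is congruent to $1$ modulo an integer $c$ equals $1$ if $c\geq3$, and equals $\pm1$ if $c=2$. This finishes the proof unless $p=2$ and $r\geq2$.

In that case, $-t^{m_r/2}$ has last coordinate $1$ and all other coordinates $-1$. So we may also assume that $u_{m_{r-1}}=1$. Now $\Phi_{m_r}\Phi_{m_{r-1}}$ divides $u-1$. The remaining coordinates are congruent to $1$ modulo $4$, and thus $u=1$.
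\end{proof}

Make $M$ into a graph by joining $m>n$ when $m/n$ is a prime power. Let $c(q)$ be the number of components of the subgraph spanned by the multiples of $q$.

\begin{proposition}\label{prop:Graph}
Suppose that all elements of $M$ are even, and that no ratio of two distinct elements is a power of $2$. Then
$$|G(\Psi_M)|=\prod_{\ell^i}\ell^{\,c(\ell^i)-1},$$
where $\ell^i$ runs over the prime powers greater than $1$ that divide $\lcm M$.
\end{proposition}
\begin{proof}
The elements of a chain $L$ have the same positive $2$-adic valuation, so $-1$ is a power of $t$ in $R(\Psi_L)$. By Proposition~\ref{prop:Cyclotomic}, $U(\Psi_M)$ is then the group of tuples $(j_m)\in\prod\Z/m$ with $j_m\equiv j_n\bmod n$ for every edge $m>n$. For a prime $\ell$, the $i$-th digit of $j_m$ in base $\ell$ is defined when $\ell^i$ divides $m$. The congruences say exactly that each such digit is constant on the components of the corresponding subgraph. Thus $|U(\Psi_M)|=\prod\ell^{\,c(\ell^i)}$. The result follows because $t$ has order $\lcm M$.
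\end{proof}

\subsection{Irreducible polynomials}

\begin{proposition}\label{prop:Even}
For every $k\geq1$ there is an irreducible Alexander polynomial $f$ of degree at most $4k$ with $|G(f)|=2k$.
\end{proposition}
\begin{proof}
Consider the polynomials
$$h:=2t^4+2t^3-2t-1,\qquad h^*:=t^4\ol h=-t^4-2t^3+2t+2,\qquad F:=th^k+(h^*)^k.$$
We have $h+h^*=t^4+1$. If $\omega^4=-1$, then $h(\omega)=-3+2(\omega^3-\omega)=-3\pm2\sqrt2$, which is a negative unit of $\Z[\omega]$. In particular $h$ and $h^*$ generate the unit ideal of $\Lambda$. Comparing residues and values at infinity gives
$$\frac{h-h^*}{h+h^*}=\sum_{\omega^4=-1}\frac{-h(\omega)}{4}\cdot\frac{t+\omega}{t-\omega}.$$
Off the unit circle, the real part of the right side has the sign of $|t|-1$, and that of the left side has the sign of $|h|-|h^*|$. A complex root of $F$ satisfies $|t|\,|h|^k=|h^*|^k$, so it lies on the unit circle.

The polynomial $F$ has leading term $2^kt^{4k+1}$, and its coefficient of $t^{4k}$ is the odd number $k2^k+(-1)^k$. By the Newton polygon, $F$ has exactly one root $\tau\in\ol\Q_2$ with $|\tau|_2>1$. This root lies in $\Q_2$ and has valuation $-k$. Let $f\in\Z[t]$ be the irreducible factor of $F$ that vanishes at $\tau$.

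Since $h(\pm1)=h^*(\pm1)=1$, we have $F(-1)=0$ and $F(1)=2$. Thus $f$ divides $F/(t+1)$, and $f(1)=\pm1$. The complex roots of $f$ lie on the unit circle, so $\ol f\doteq f$. Hence $f$ is an Alexander polynomial with exactly one pole, and $\rho(f)=1$.

The ring $R(f)$ embeds in $\Q_2$, so $\mu=\{\pm1\}$. In this ring $h$ and $h^*$ are comaximal and $th^k=-(h^*)^k$, so both are units. The element $u:=h^*/h$ satisfies $u\ol u=1$ and $t=-u^k$. Its $2$-adic valuation is $-1$, so it generates $U(f)/\mu\cong\Z$. Theorem~\ref{thm:Rank}(3) gives $|G(f)|=2k$.
\end{proof}

\begin{customthm}{\ref{thm:Values}}
Every positive integer equals $d_K$ for some knot $K$ of unknotting number one. Among knots with irreducible Alexander polynomial, the finite nonzero values of $d_K$ are exactly $1$ and the positive even integers.
\end{customthm}
\begin{proof}
Proposition~\ref{prop:Even} realizes the even numbers by irreducible polynomials, and $\Phi_6$ realizes $1$. Let $n>1$ be odd. Choose distinct odd primes $p,q,r$ that do not divide $n$, and set
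$$M:=\{2pe : e\mid n\}\cup\{2pq\}\cup\{2pqre : e\mid n\}.$$
No edge joins the first set to the third, and $2pq$ is adjacent to $2p$ and $2pqr$. Hence $c(2)=c(p)=c(q)=c(r)=1$, while $c(\ell^i)=2$ for every prime power $\ell^i>1$ dividing $n$. Proposition~\ref{prop:Graph} gives $|G(\Psi_M)|=n$.

Finally, suppose that $\Delta$ is irreducible and $|G(\Delta)|$ is odd. Then $-1\in\langle t\rangle$, so $\Delta$ is cyclotomic. By Kronecker's theorem $U(\Delta)=\pm\langle t\rangle=\langle t\rangle$, and $|G(\Delta)|=1$.
\end{proof}

\section{Quartic Alexander polynomials}\label{sec:Quartic}

This section proves Theorem~\ref{thm:Quartic}. Throughout, $\Delta$ has degree four and $G(\Delta)$ is finite. If $\Delta$ is $\Phi_{10}$ or $\Phi_{12}$, then $G(\Delta)$ is trivial by Proposition~\ref{prop:Graph}. We exclude these two polynomials from now on, so that $\rho(\Delta)=1$.

\subsection{The case where $\Delta$ is reducible}

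\begin{proposition}\label{prop:Reducible}
If $\Delta$ is reducible, then $|G(\Delta)|\in\{2,4\}$, except that $|G(\Phi_6\Delta_{-2})|=12$. Moreover $U(\Phi_6^2)=\pm\langle t\rangle$.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:Finite} leaves three cases.

Suppose that $\Delta=\Phi_6^2$. The kernel of $U(\Delta)\to U(\Phi_6)=\langle t\rangle$ consists of the elements $1+c(x-1)$ with $c\in\Z[\zeta_6]$ and $\ol c=-c$. It is generated by $1-(t-t^{-1})(x-1)=-t^3$. So $U(\Delta)=\pm\langle t\rangle$ and $|G(\Delta)|=2$.

Suppose that $\Delta=g\ol g$ with $g$ a quadratic from Lemma~\ref{lem:Sporadic}. Then $U(\Delta)$ embeds in $R(g)^\times$. For $g=t^2-t-1$, this group is $\pm\langle t\rangle$. For $g=t^2-2t+2$ and $g=t^2-3t+3$, it is $\langle t-1\rangle\times\langle t\rangle$, where $t-1$ has order $4$ and $6$ respectively. Evaluation at $-1$ maps $R(g)$ to $\Z/5$ and $\Z/7$ respectively, and the image $-2$ of $t-1$ still has order $4$ and $6$. A unitary unit satisfies $u(-1)^2=1$, so it lies in $\pm\langle t\rangle$. Thus $|G(\Delta)|=2$.

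Suppose that $\Delta=\Phi_6\Delta_n$ with $n=1$, $2$ or $-p^m$. Since $t$ has infinite order in $R(\Delta_n)$, the kernel of $G(\Delta)\to G(\Delta_n)$ is the group of sixth roots of unity that are congruent to $1$ modulo $\Delta_n(\zeta_6)=-(n+1)$. It has order $6$ for $n=-2$, has order $2$ for $n=1,-3$, and is trivial otherwise. The image contains the nontrivial class of $-1$. By Theorem~\ref{thm:CDM}(2), the image has order $2$ for $n=-2,1,-3$, and order $2$ or $4$ otherwise.
\end{proof}

\subsection{Preliminaries in the irreducible case}

\begin{notation}
For the rest of the section $\Delta$ is irreducible, so it has exactly one pole. We use $R$, $R_0$ and $P$ as in Lemma~\ref{lem:Ring}, where $P$ has leading coefficient $b>0$. We use $\mu$, $\eta$ and $k$ as in Theorem~\ref{thm:Rank}(3). Set $N:=|P(-2)|$, an odd number. Let $T_\ell\in\Z[X]$ be defined by $T_\ell(z+z^{-1})=z^\ell+z^{-\ell}$.
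\end{notation}

\begin{lemma}\label{lem:Mu}
If $\mu\neq\{\pm1\}$, then $\mu$ has an element of order $j\in\{3,4,5\}$, and $N$ divides $j$.
\end{lemma}
\begin{proof}
Such an element $\zeta$ exists because $\mu$ lies in a quartic field. By Lemma~\ref{lem:Ring}(3), the element $x^2-4=(t-t^{-1})^2$ divides $(\zeta-\zeta^{-1})^2$ in $R_0$. The latter divides $j$. So $j$ vanishes in $R_0/(x+2)\cong\Z/N$.
\end{proof}

\begin{lemma}\label{lem:Theta}
Suppose that $\mu=\{\pm1\}$ and that $\ell$ divides $k$. Choose $\theta\in U(\Delta)$ with $t=\pm\theta^\ell$, where the sign is $+$ if $\ell$ is odd. Let $Q=AX^2+BX+C$ be the primitive minimal polynomial of $X:=\theta+\theta^{-1}$, with $A>0$.
\begin{enumerate}
\item We have $R_0=\Z[X]$, so that $R_0/(X-c)\cong\Z/Q(c)$ for $c\in\Z$.
\item The element $(\theta^\ell-\theta^{-\ell})/(\theta-\theta^{-1})$ is a unit of $R_0$, and $|Q(2)Q(-2)|=N$.
\item If $\ell$ is odd, then $Q(2)=\pm1$.
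\item We have $\ell\neq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $X$ is fixed by the involution, and $x=\pm T_\ell(X)$. This gives (1). The quotient in (2) is an integer polynomial in $X$. Its inverse is $\pm(\theta-\ol\theta)/(t-t^{-1})$, which lies in $R_0$ by Lemma~\ref{lem:Ring}(3). Hence $X^2-4$ and $x^2-4$ generate the same ideal of the domain $R_0$, and computing its index in two ways gives (2). If $\ell$ is odd, then $1-\theta$ divides the unit $1-t$. So $2-X=(1-\theta)(1-\theta^{-1})$ is a unit, which is (3).

If $\ell=3$, then (2) says that $X^2-1$ is a unit. So $Q$ takes the values $\pm1$ at $2$, $1$ and $-1$. Since $Q(2)\equiv Q(-1)\bmod3$, we get $Q=\pm1+A(X-2)(X+1)$. The condition $Q(1)=\pm1$ then forces $Q=X^2-X-1$. This makes $\theta$, and hence $t$, a root of unity, which is a contradiction.
\end{proof}

\subsection{The case of an archimedean pole}

\begin{proposition}\label{prop:Archimedean}
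If the pole is archimedean, then $|G(\Delta)|\in\{2,4\}$.
\end{proposition}
\begin{proof}
Here $b=1$. We show that $\mu=\{\pm1\}$ and $k\leq2$, using Lemma~\ref{lem:Theta} with $\ell=k$.

Suppose that the pole is real. Then $R$ embeds in $\R$, so $\mu=\{\pm1\}$. The conjugates of $x$ and $X$ are real, with $|x_1|,|X_1|>2$ and $|x_2|,|X_2|<2$. Both $\{1,x\}$ and $\{1,X\}$ are bases of $R_0$, so $|x_1-x_2|=|X_1-X_2|$. It follows that
$$T_k(|X_1|)=|x_1|<|X_1|+4.$$
The norms of $X\pm2$ are nonzero integers, so $|X_1|>9/4$. For $y>9/4$ and $k\geq4$ we have $T_k(y)\geq T_4(y)>y+4$. Hence $k\leq3$, and $k\leq2$ by Lemma~\ref{lem:Theta}(4).

Suppose that the pole is complex. Then $x$ is not real, so $P=(x-2)^2+a(x-2)+1$ with $|a|\leq1$. Thus $N=17-4a\geq13$, and $\mu=\{\pm1\}$ by Lemma~\ref{lem:Mu}. We work at the pole. As $X$ is a nonreal quadratic integer, $|\theta|-|\theta|^{-1}\geq|\operatorname{Im}X|\geq\sqrt3/2$, and so $|\theta|>3/2$. On the other hand $|x-2|=1$ gives $|t|-|t|^{-1}\leq3$, and so $|t|<(3/2)^3$. Hence $k\leq2$.
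\end{proof}

\subsection{The case of a finite pole}

Now $b=p^m$ for a prime $p$ and some $m\geq1$, and both roots of $P$ lie in $(-2,2)$. We can therefore write
$$P=1+a(x-2)+b(x-2)^2,\qquad N=1-4a+16b,\qquad\delta:=\operatorname{disc}P=a^2-4b.$$

\begin{proposition}\label{prop:DetOne}
If the pole is finite and $N=1$, then $|G(\Delta)|\in\{2,4\}$.
\end{proposition}
\begin{proof}
Here $P=b(x^2-4)+1$, so $\Delta\doteq\Delta_{-b}(t^2)$. Thus $R=R'\oplus R't$, where $R':=\Z[t^{\pm2}]\cong R(\Delta_{-b})$. The ring $R'$ lies in an imaginary quadratic field, and its fixed ring is $\Z[1/p]$. We claim that every unitary unit $u=r+r't$ has $r=0$ or $r'=0$. This gives $G(\Delta)\cong G(\Delta_{-b})$, and Theorem~\ref{thm:CDM}(2) then applies.

The automorphism $t\mapsto-t$ fixes the unique pole and the unique place with $|t|_v<1$. At all other places, unitary units have absolute value $1$. So $\xi:=(r-r't)/u$ is a root of unity. The nonnegative rational numbers
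$$4r\ol r=(1+\xi)(1+\xi^{-1})\qquad\text{and}\qquad4r'\ol{r'}=(1-\xi)(1-\xi^{-1})$$
are therefore integers with sum $4$.

Suppose that neither is zero. Since $r\ol r\in\Z[1/p]$, we have $p=2$. The $R't$-component of $u\ol u=1$ shows that $w:=r\ol{r'}$ satisfies $w=-t^2\ol w$. So does $1-t^2$, and hence $w/(1-t^2)$ is rational. As $1-t^2$ has norm $1/b$, the number $b\,w\ol w$ is a rational square. But $w\ol w\in\{3/16,1/4\}$ and $b$ is a power of $2$. So $r\ol r=1/2$ and $b$ is a power of $4$. Then $3$ divides $\Delta_{-b}(-1)=4b-1$, and $t^2\mapsto-1$ defines a homomorphism $R'\to\Z/3$ that is invariant under the involution. It sends $r\ol r$ to a square, whereas $1/2$ is not a square modulo $3$. This proves the claim.
\end{proof}

\begin{proposition}\label{prop:FinitePole}
If the pole is finite and $N>1$, then $|G(\Delta)|\in\{2,4\}$, except that $|G(\Delta)|=8$ for $P=16x^2-8x-47$.
\end{proposition}
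\begin{proof}
The ring $R_0[1/p]$ is free over $\Z[1/p]$ with basis $1,x$ and discriminant $\delta/b^2$.

We first show that $\mu=\{\pm1\}$. Otherwise, since $N\equiv1\bmod4$, Lemma~\ref{lem:Mu} shows that $N=5$ and that $R$ contains a primitive fifth root of unity. Then $R_0[1/p]=\Z[1/p,(1+\sqrt5)/2]$, so $\delta/5$ is an even power of $p$. But $a=4b-1$, so $\delta=16b^2-12b+1$ is prime to $p$ and greater than $5$. This is a contradiction.

So Lemma~\ref{lem:Theta} applies, and both roots of $Q$ lie in $(-2,2)$. At every finite place we have $\max\{1,|x|_v\}=\max\{1,|X|_v\}^\ell$. Hence $b=A^\ell$, and $P$ and $Q$ have the same number of nonintegral roots in $\ol\Q_p$.

\smallskip
\emph{Case 1: $p$ does not divide $a$.} Take $\ell=k$. Exactly one $p$-adic root of $P$, and so of $Q$, is nonintegral. Thus $p\nmid B$, and the positive integers $\delta$ and $\operatorname{disc}Q$ are prime to $p$. Since $1,X$ is also a basis of $R_0[1/p]$, they are equal. Therefore
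$$\delta=A^2(X_1-X_2)^2<16A^2,\qquad N=A^2(4-X_1^2)(4-X_2^2)\leq16A^2.$$
The identity $(4a-2)^2=16\delta+4N$ gives $4a-2<18A$. It follows that
$$16A^k=N+4a-1<16A^2+18A+1.$$
As $A\geq2$, we conclude that $k\leq2$.

\smallskip
\emph{Case 2: $p$ divides $a$.} Now both $p$-adic roots of $P$ are nonintegral. There is only one pole, so $P$ is irreducible over $\Q_p$. Both values of $x-2$ then have valuation $-m/2$, and so $p^{\lceil m/2\rceil}$ divides $a$. From $N-1=4(4b-a)>0$ we get $N>4p^{\lceil m/2\rceil}$.

If $k$ had an odd divisor $\ell\geq5$, then $p^m=A^\ell$ would give $N>8A^2\geq16A$. But Lemma~\ref{lem:Theta} gives $N=Q(-2)<16A$. Together with Lemma~\ref{lem:Theta}(4), this shows that $k$ is a power of $2$.

Suppose that $4$ divides $k$, and take $\ell=4$. By Lemma~\ref{lem:Theta}(2), both $X$ and $X^2-2$ are units of $R_0$. This means that
$$C=\pm1\qquad\text{and}\qquad(2A+C)^2-2B^2=\pm1.$$
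Since $x\in\Z[X^2]$, the elements $1$ and $X^2=-(BX+C)/A$ form a basis of $R_0[1/p]$. So $|B|$ is a power of $p$. Moreover $p$ divides $B$, because both $p$-adic roots of $Q$ are nonintegral. The minus sign in the second equation would give $2A^2+2AC+1=B^2$, which fails modulo $p$. Hence $2A(A+C)=B^2$. As $A+C$ is positive and prime to $p$, it equals $1$. Thus $Q=2X^2\pm2X-1$ and $b=16$. Since $b$ is a $k$-th power, $k=4$. Finally $T_4(X)=-\frac14\pm\sqrt3$, so $P=16x^2\pm8x-47$, and $P(2)=1$ selects the minus sign.

\smallskip
It remains to check that $P=16x^2-8x-47$ does give $k=4$. Its roots $\frac14\pm\sqrt3$ lie in $(-2,2)$, and $2$ ramifies in $\Q(\sqrt3)$. So $\Delta$ is irreducible with a single pole, and $N=33$. The relation $2(8x^2-4x-23)=1$ shows that $R_0=\Z[\frac12,\sqrt3]$, where $x=\frac14+\sqrt3$. The elements $X:=(1+\sqrt3)/2$ and $W:=X^2-2$ are units of $R_0$, and $W^2=2-x$. Then $\theta_1:=(1-t)/W$ is unitary, with $\theta_1^2=-t$ and $\theta_1+\ol\theta_1=W$. Likewise $\theta:=(1+\theta_1)/X$ is unitary with $\theta^2=\theta_1$. Thus $t=-\theta^4$, so $4$ divides $k$. By the above, $k=4$ and $|G(\Delta)|=8$.
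\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Quartic}]
In degree at most two, the values are $0,1,2,4$ and $\infty$ by~\cite{CDM}. In degree four, combine Propositions~\ref{prop:Reducible}, \ref{prop:Archimedean}, \ref{prop:DetOne} and~\ref{prop:FinitePole}. The two exceptional polynomials are $\Phi_6\Delta_{-2}$ and $16x^2-8x-47$, which are those in the statement.
\end{proof}

\section{The growth of the finite values}\label{sec:Growth}

The main step towards Theorem~\ref{thm:Growth} is a bound on the integer $k$ of Theorem~\ref{thm:Rank}(3) that depends only on the degree. We use two results on the absolute logarithmic height $h$. Let $E\subset\C$ be a number field of degree $n$.
\begin{itemize}
\item If $\alpha\in E^\times$ is not a root of unity, then $h(\alpha)\geq c_3n^{-3}$. For algebraic integers this is a weak form of~\cite{BM}, and otherwise $h(\alpha)\geq(\log2)/n$.
\item If $\alpha_1,\alpha_2\in E^\times$, $k\geq1$ and $\alpha_1\alpha_2^k\neq1$, then
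$$\log|\alpha_1\alpha_2^k-1|\geq-c_4\,n^3(1+\log k)\,(nh(\alpha_1)+\pi)\,(nh(\alpha_2)+\pi).$$
This is a weak form of Matveev's theorem~\cite{Matveev}, as stated in~\cite[Theorem 9.4]{BMS}.
\end{itemize}
The constants $c_3,c_4>0$ are absolute, as are the implied constants below.

\begin{lemma}\label{lem:Baker}
Let $g$ be irreducible and noncyclotomic of degree $n$, with $g(1)=\pm1$. If $t=\zeta\eta^k$ in $E_g$, where $\zeta$ is a root of unity and $k\geq1$, then $k=O(n^7)$.
\end{lemma}
\begin{proof}
Let $\tau_1,\dots,\tau_n$ be the complex roots of $g$. Dividing $|g(1)|=1$ by the Mahler measure $e^{nh(t)}$ of $g$ gives
$$\prod_{i=1}^n\frac{|1-\tau_i|}{\max\{1,|\tau_i|\}}=e^{-nh(t)}.$$
So for some $i$ and some choice of sign, $\log|\tau_i^{\pm1}-1|\leq-h(t)=-kh(\eta)$. In the corresponding embedding, apply Matveev's theorem to $\zeta^{\pm1}$ and $\eta^{\pm1}$. This gives
$$kh(\eta)\leq\pi c_4n^3(1+\log k)(nh(\eta)+\pi).$$
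Dividing by $h(\eta)\geq c_3n^{-3}$ yields $k/(1+\log k)=O(n^6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Growth}]
For the upper bound, let $\Delta=\Psi f$ be as in Theorem~\ref{thm:Finite}, of degree at most $d$. The number of integers $m$ with $\varphi(m)\leq y$ is $O(y)$; see~\cite{Bateman}. At most $\sqrt d$ factors of $\Delta$ have degree above $\sqrt d$, and at most two are noncyclotomic. So $\Delta$ has $O(\sqrt d)$ irreducible factors $g$. Each field $E_g$ has at most $2d^2$ roots of unity, because $\varphi(m)\geq\sqrt{m/2}$. By Proposition~\ref{prop:Repeated}, the torsion subgroup $\mu$ of $U(\Delta)$ embeds in $\prod_gE_g^\times$. Hence $\log|\mu|=O(\sqrt d\log d)$.

If $f=1$, then $|G(\Delta)|\leq|\mu|$. Otherwise $|G(\Delta)|=k|\mu|$, where $t=\zeta\eta^k$. If $f=\Phi_6^2$, then mapping this relation to $U(\Phi_6^2)=\pm\langle t\rangle$ shows that $k=1$. In the remaining cases, Lemma~\ref{lem:Baker} applied to an irreducible factor of $f$ gives $k=O(d^7)$. This proves the upper bound.

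For the lower bound we may assume that $d$ is large, since $\beta(d)\geq4$. Set $J:=\lfloor\sqrt{d/2}\rfloor$. Let $M$ consist of the numbers $2j$, where $J<j<2J$ and $j$ is not a power of $2$. Then $|M|\geq J-2$, and $\deg\Psi_M\leq2J^2\leq d$ because $\varphi(2j)\leq j$. All ratios of elements of $M$ are less than $2$, so the graph has no edges. Proposition~\ref{prop:Graph} and Chebyshev's bound $\lcm(1,\dots,2J)=e^{O(J)}$ give
$$|G(\Psi_M)|=\frac{\prod_{m\in M}m}{\lcm M}\geq J^{J-2}e^{-O(J)}.\qedhere$$
\end{proof}

\section{Smooth $\Z$-disks for twist knots}\label{sec:Smooth}

To prove Theorem~\ref{thm:Smooth}, we glue the exterior of a smooth disk to a fixed $4$-manifold, and read the invariant of the disk off the resulting closed manifold. The first lemma is a case of~\cite{Kawauchi}; we include a proof for completeness. Recall from~\cite[Section 10.7]{FQ} that if $Y$ is a closed oriented $4$-manifold with $\pi_1(Y)\cong\Z$, then $H_2(Y;\Lambda)$ is free and its intersection form $\lambda$ is nonsingular.

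\begin{lemma}\label{lem:Donaldson}
Let $Y$ be a closed oriented smooth $4$-manifold with $\pi_1(Y)\cong\Z$. If a Gram matrix $\Gamma$ of $\lambda$ is positive definite at every point of the unit circle, then $H:=H_2(Y;\Lambda)$ has an orthonormal basis.
\end{lemma}
\begin{proof}
Choose $c>0$ with $\Gamma(\omega)\geq cI$ for $|\omega|=1$. The second homology of the $r$-fold cyclic cover of $Y$ is $H_r:=H/(t^r-1)H$. Its intersection form $B_r$ is the constant term of $\lambda$ modulo $t^r-1$. Averaging over the $r$-th roots of unity shows that $B_r(v,v)$ is at least $c$ times the sum of the squares of the integer coefficients of $v$. So $B_r$ is positive definite, and it has an orthonormal basis by Donaldson's theorem~\cite{Donaldson}.

A vector of $H_r$ of norm $1$ involves at most $1/c$ exponents modulo $r$. For large $r$, these exponents miss an interval that is longer than the absolute value of every exponent in $\Gamma$. The vector then lifts to some $v\in H$ for which all exponents of $\lambda(v,v)$ lie in $(-r,r)$. Let $B$ be the constant term of $\lambda$, a positive definite integral form on $H$. Then $B(v,v)=1$. For $j\neq0$ we have $t^jv\neq\pm v$, so $B(v,t^jv)=0$ by the Cauchy--Schwarz inequality. Thus $\lambda(v,v)=1$ and $H=\Lambda v\oplus H'$ orthogonally.

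The module $H'$ is projective, hence free, and its form is positive definite on the unit circle. Each $H'_r$ is an orthogonal summand of $H_r$, so it has an orthonormal basis. The argument can therefore be repeated with $H'$, and the lemma follows by induction on the rank.
\end{proof}

\begin{lemma}\label{lem:Embedding}
Let $n\geq3$, and let $\Lambda^{n+1}$ carry the standard Hermitian form $\lambda$. If $v_1,\dots,v_n$ satisfy $\lambda(v_i,v_j)=\delta_{ij}+2-x$, then there is an orthonormal basis $f_0,\dots,f_n$ with $v_i=(1-t)f_0+f_i$ for all $i$.
\end{lemma}
\begin{proof}
The constant term of $\lambda(v_i,v_i)=3-x$ shows that $v_i$ is a sum of three signed monomials. If they lay in three different coordinates, the norm would be $3$. If they lay in a single coordinate, the norm would involve some $t^j$ with $j\geq2$. So $v_i=(1-t)e_i+f_i$, where $e_i$ and $f_i$ are of the form $\pm t^j$ times two different standard basis vectors. Setting $t=1$ shows that $f_1,\dots,f_n$ lie on different axes. Complete them to an orthonormal basis by a vector $f_0$.

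Suppose that $e_i\in\Lambda f_j$ for some $j\geq1$. Then $e_i$ is orthogonal to $e_j$, and
$$2-x=\lambda(v_i,v_j)=(1-t)\lambda(e_i,f_j)+(1-t^{-1})\lambda(f_i,e_j).$$
The first summand is $1-t$ times a unit, so the second is nonzero and $e_j\in\Lambda f_i$. For a third index $l$, the condition $\lambda(v_i,v_l)\neq0$ puts $e_l$ in $\Lambda f_i$ or $\Lambda f_j$. By the same argument, $e_i$ or $e_j$ lies in $\Lambda f_l$, which is a contradiction.

So every $e_i$ lies in $\Lambda f_0$. The hypothesis now gives $\lambda(e_i,e_j)=1$, so the $e_i$ are all equal. Take $f_0$ to be their common value.
\end{proof}

\begin{customthm}{\ref{thm:Smooth}}
For $n\geq3$, exactly two of the infinitely many rel.\ boundary isotopy classes of $\Z$-disks in $\cpring$ with boundary $K_n$ contain a smooth disk.
\end{customthm}
\begin{proof}
Write $K:=K_n$. There are infinitely many classes by Theorem~\ref{thm:CDM}. The two orientations of an unknotting circle at the clasp give smooth $\Z$-disks~\cite[Observation 6.1]{CDM}. They are not isotopic, by~\cite[Theorem 1.2]{CDM}, because $-1\notin\langle t\rangle$ in $R(\Delta_n)$. By Theorem~\ref{thm:CDM}(3), it remains to show that $\partial e^*$ is the same for all smooth $\Z$-disks, up to a factor $\pm t^j$.

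The $2n$ crossings in the twist region of $K$ are negative. Changing $n$ of them, along parallel crossing circles, gives the unknot. So $K$ bounds a smooth $\Z$-disk in the punctured $\#_n\ol{\C P}{}^2$. Its exterior $V$ has boundary $M_K$, and is obtained from $S^1\times D^3$ by attaching $(-1)$-framed $2$-handles along $n$ parallel copies of a nullhomotopic curve. These handles give a basis $v_1,\dots,v_n$ of $H_2(V;\Lambda)$ in which the form of $-V$ is $(\delta_{ij}+q)$, for some symmetric $q\in\Lambda$ with $q(1)=0$. This matrix presents the Alexander module of $K$. So $1+nq\doteq\Delta_n$, which gives $q=2-x$.

Let $D\subset\cpring$ be a smooth $\Z$-disk with boundary $K$, and set $Y:=N_D\cup_{M_K}-V$. This is a closed smooth manifold with fundamental group $\Z$. By the Mayer--Vietoris sequence, $H=H_2(Y;\Lambda)$ contains the orthogonal sum $H_2(N_D;\Lambda)\oplus H_2(V;\Lambda)$ with $\Lambda$-torsion quotient. The forms $1+n(2-x)$ and $(\delta_{ij}+2-x)$ of the two summands are positive definite on the unit circle. Hence so is the form on $H$. Lemmas~\ref{lem:Donaldson} and~\ref{lem:Embedding} provide an orthonormal basis $f_0,\dots,f_n$ of $H$ with $v_i=(1-t)f_0+f_i$.

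The exact sequence
$$H_2(N_D;\Lambda)\to H\to H_2(V,M_K;\Lambda)\cong H_2(V;\Lambda)^*$$
identifies $H_2(N_D;\Lambda)$ with the orthogonal complement of the $v_i$. It is therefore generated by
$$e:=f_0-(1-t^{-1})(f_1+\dots+f_n).$$
We compute the image of $f_0$ under the Mayer--Vietoris map $H\to H_1(M_K;\Lambda)$ from each side, up to sign. Since $\lambda(e,f_0)=1$, the image is $\partial e^*$. Since $\lambda(v_i,f_0)=1-t$, it is also the boundary of the element of $H_2(V;\Lambda)^*$ that takes the value $1-t$ on every $v_i$. The second description does not involve $D$. As any two generators of $H_2(N_D;\Lambda)$ differ by a factor $\pm t^j$, the proof is complete.
\end{proof}

\end{document}
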